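# The smallest polar states: a sharp size bound for multicentered BPS solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circular D1-D5 supertubes and their spectral flows reduce in four dimensions to D6 anti-D6 pairs with polar total charge. We show that such a pair is the unique smallest multicentered BPS solution carrying its charge. For every solution with negative quartic invariant and no closed timelike curves, twice the mean width of the set of centers is at least the separation of the pair. The number and type of the centers are unrestricted. It follows that a polar charge has a causal solution exactly where its pair does, a region of moduli space which we describe by three polynomial inequalities. The results hold in the STU model and in the $N=2$ truncation of $N=8$ supergravity with 15 vector multiplets. We use them to find the Taub-NUT radii at which no solution with the charges of a supertube survives, and to bound the size of over-rotating solutions in five dimensions.

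## 1. Introduction and summary

BPS states of four-dimensional supergravity are often described by solutions with several centers [2, 3]. For polar charges there is no alternative, since no single-centered solution exists. Such states control the modular partition functions of D4-D2-D0 black holes [4]. On a six-torus, they are the states whose quartic invariant $I_4$ is negative.

Raeymaekers, Van Herck, Vercnocke and Wyder [1] found that the simplest fuzzball geometries are of this kind. They placed circular D1-D5 supertubes [5] and their spectral flows in Taub-NUT space [6, 7] and applied the 4D-5D connection [8]. The result is a stack of D6 branes and a stack of anti-D6 branes with flux, whose existence at large volume they inferred from an attractor flow tree. They viewed this pair as one member of a large ensemble with the same charges, and asked about the other members.

Later work has clarified the two-centered case. Over the reals, every charge with $I_4<0$ is dual to D0-D6, which binds above a critical $B$-field [9, 10]. Castro and Simón [11] determined the two-centered STU solutions with this charge that are bounded by walls of marginal stability. They also found that the integrability conditions do not guarantee regularity. For more centers, Descombes and Pioline [12] derived necessary conditions for the centers to coalesce, in terms of the individual Dirac products. Ávila, Ramírez and Ruipérez [13] conjectured that a bubbled geometry is causal precisely when the coefficient matrix of its bubble equations is positive.

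Our aim is to compare the pair of [1] with all multicentered solutions of the same total charge, using only data at infinity. We do not assume the split attractor flow conjecture.

Let $\Gamma$ be the total charge and $h$ the constant term of the harmonic functions, which encodes the asymptotic moduli. Define
$$I_4(h+t\Gamma)=c_0+c_1t+c_2t^2+c_3t^3+c_4t^4 .\tag{1.1}$$
The charge is polar when $c_4=I_4(\Gamma)<0$. It then splits canonically into two half-BPS charges, which we call *the pair*. For the charges of [1], these are the D6 and anti-D6 stacks. We measure the size of a solution with centers $\vec x_s$ by its mean width,
$$w=\int_{S^2}\frac{d^2n}{4\pi}\Big(\max_s\,\vec n\cdot\vec x_s-\min_s\,\vec n\cdot\vec x_s\Big).\tag{1.2}$$
For collinear centers, $2w$ is the distance between the outermost two. We call a solution *causal* if it is regular away from its centers and has no closed timelike curves.

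**Theorem.** *Consider asymptotically flat multicentered BPS solutions with real charges, in the STU model or in the $SO^*(12)/U(6)$ model. Fix $h$ and a polar charge $\Gamma$ with $\langle h,\Gamma\rangle=0$.*

*(i) Every causal solution with these data has $c_3>0$ and obeys*
$$2w\ \ge\ a_*\equiv-\frac{4c_4}{c_3}.\tag{1.3}$$

*(ii) Equality holds if and only if the solution is the pair, whose separation is $a_*$.*

*(iii) A causal solution with these data exists if and only if*
$$c_1>0,\qquad c_2>0,\qquad c_3>0.\tag{1.4}$$
*In that case the pair is such a solution.*

The centers may be fluxed branes, supertubes, or small or large black holes. By (1.3), the centers of a polar state cannot all coalesce, whatever its constituents. By (iii), no solution survives beyond the wall of marginal stability of the pair.

Section 2 sets up the algebra of the solutions and constructs the pair. Section 3 proves the theorem. Section 4 applies it to fuzzballs in Taub-NUT space and in five dimensions, and section 5 discusses its limits. Appendix A supplies the algebra needed for the model with 15 vector multiplets.

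## 2. Polar states in $N=8$ supergravity

We first isolate the two algebraic properties on which the proof rests. We then use them to describe the region (1.4) and the pair.

### 2.1 Multicentered BPS solutions

We use the conventions of [1], with their normalization constant $\beta$ absorbed into the harmonic functions. In the STU model a charge is $\Gamma=(p^0,p^A,q_A,q_0)$, and
$$\langle\Gamma,\tilde\Gamma\rangle=-p^0\tilde q_0+p^A\tilde q_A-q_A\tilde p^A+q_0\tilde p^0,$$
$$I_4(H)=-4H_0H^1H^2H^3-4H^0H_1H_2H_3+\Big(\sum_I H^IH_I\Big)^2-2\sum_I(H^IH_I)^2 .$$
A solution with finitely many distinct centers $\vec x_s$ and charges $\Gamma_s\neq0$ is given by [3]
$$H=h+\sum_s\frac{\Gamma_s}{r_s},\qquad ds^2=-\frac{(dt+\omega)^2}{\Sigma}+\Sigma\,d\vec x^{\,2},\qquad \Sigma^2=I_4(H),\qquad \nabla\times\omega=\langle\nabla H,H\rangle .\tag{2.1}$$
Here $r_s=|\vec x-\vec x_s|$. We write $r_{st}=|\vec x_s-\vec x_t|$ and let $U$ be $\mathbf R^3$ with the centers removed.

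Let $\mathcal C$ be the open cone of vectors $H$ for which $I_4>0$ and the scalars lie in their moduli space. In the STU model the second condition is the positivity of $H^2H^3-H^0H_1$ and of its two cyclic images.

A solution is *causal* if $H\in\mathcal C$ on $U$, the one-form $\omega$ is smooth on $U$, and there are no closed timelike curves. Asymptotic flatness means $h\in\mathcal C$.

Smoothness of $\omega$ requires the integrability conditions
$$\langle\Gamma_s,H^{(s)}\rangle=0,\qquad H^{(s)}\equiv h+\sum_{t\ne s}\frac{\Gamma_t}{r_{st}},\tag{2.2}$$
whose sum gives $\langle h,\Gamma\rangle=0$. The absence of closed timelike curves implies
$$\oint\big(\Sigma\,|d\vec x|+\omega\big)\ge0\tag{2.3}$$
for every loop in $U$. Indeed, if (2.3) failed, the timelike lift $dt=-\omega-(\Sigma+\epsilon)|d\vec x|$ would close for some $\epsilon>0$.

Condition (2.3) is also necessary for causality of the lifts to five or ten dimensions. Repeating a loop that violates it gains an arbitrarily large time, which is enough to close the curve along the compact fibres.

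### 2.2 A quadratic structure

In both models there is a real vector space $V$, of even dimension $d$, with a symplectic form $J$. There is also a space $E$ with a nondegenerate inner product whose maximal positive subspaces have dimension $d$. Each vector $H$ defines a map $X_H:V\to E$, linear in $H$, such that
$$X_Hu\cdot X_{H'}v-X_Hv\cdot X_{H'}u=\langle H,H'\rangle\,J(u,v).\tag{2.4}$$
The form $G_H(u,v)=X_Hu\cdot X_Hv$ obeys
$$(J^{-1}G_H)^2=-I_4(H)\,\mathbf 1,\qquad G_H>0\ \text{ for }H\in\mathcal C .\tag{2.5}$$
Thus $X_HV$ is a maximal positive subspace for $H\in\mathcal C$. By (2.4), $X_H=0$ only if $H=0$. The form $G_H$ is the familiar moment map of the duality group; see [14] for its $Sp(6)$ version.

For the STU model, take $V=\mathbf R^2$ with $J(e_1,e_2)=1$, and $E=\mathbf R^4$ with
$$y\cdot y'=y_2y'_3+y_3y'_2-y_0y'_1-y_1y'_0 .$$
Set
$$X_He_1=(H^0,H_1,H^2,H^3),\qquad X_He_2=(H^1,H_0,H_3,H_2).\tag{2.6}$$
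Then (2.4) is immediate, and
$$G_{11}=2(H^2H^3-H^0H_1),\qquad G_{22}=2(H_2H_3-H^1H_0),$$
$$G_{12}=H^2H_2+H^3H_3-H^0H_0-H^1H_1 .$$
Hence $\det G_H=I_4(H)$, which gives (2.5). It also shows that $H^2H^3-H^0H_1$ and its cyclic images cannot vanish where $I_4>0$. A connected set on which $I_4>0$ therefore lies in $\mathcal C$ as soon as one of its points does.

For the larger model, (2.4) and (2.5) are verified in appendix A.

### 2.3 The region $c_1,c_2,c_3>0$

Write
$$G_{h+t\Gamma}=G_h+2t\Lambda+t^2\Delta,\qquad \Lambda(u,v)=X_\Gamma u\cdot X_hv,\qquad \Delta=G_\Gamma .$$
The form $\Lambda$ is symmetric by (2.4), because $\langle h,\Gamma\rangle=0$. Let a hat denote multiplication by $J^{-1}$ on the left. Expanding (2.5) in $t$ gives
$$2\{\hat G_h,\hat\Lambda\}=-c_1,\qquad 4\hat\Lambda^2+\{\hat G_h,\hat\Delta\}=-c_2,\qquad 2\{\hat\Lambda,\hat\Delta\}=-c_3,\qquad\hat\Delta^2=-c_4 .\tag{2.7}$$
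If a form $A$ is definite, $\hat A$ has nonzero imaginary eigenvalues. For a polar charge, $\Delta$ is therefore nondegenerate and indefinite. In particular, $X_\Gamma$ is injective.

Suppose that $\Lambda>0$. Multiplying the third relation by $\hat\Lambda^{-2}$ and taking the trace gives
$$\operatorname{tr}(\Lambda^{-1}\Delta)=\frac{c_3}{4}\,\big(-\operatorname{tr}\hat\Lambda^{-2}\big),\qquad -\operatorname{tr}\hat\Lambda^{-2}>0 .\tag{2.8}$$
So this trace has the sign of $c_3$.

We next show that, for $h\in\mathcal C$ and $c_3>0$,
$$\Lambda>0\quad\Longleftrightarrow\quad c_1>0\ \text{ and }\ c_2>0 .\tag{2.9}$$
Rescale $H$ so that $c_0=1$, and choose a basis in which $G_h=\mathbf 1$. Then $J^{-1}$ is an orthogonal complex structure. By the first relation in (2.7), unit eigenvectors of $\Lambda$ come in couples $e,\ J^{-1}e$, with eigenvalues that we order as $\lambda_1\ge\lambda_2$. Let $\Delta_1,\Delta_2$ be the corresponding diagonal entries of $\Delta$. Then (2.7) gives
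$$c_1=2(\lambda_1+\lambda_2),\qquad c_2=4\lambda_1\lambda_2+\Delta_1+\Delta_2,\qquad c_3=2(\lambda_2\Delta_1+\lambda_1\Delta_2).$$
For any $u$, the vector $X_\Gamma u-X_h\Lambda u$ is orthogonal to $X_hV$, so it has nonpositive norm. This gives $\Delta_i\le\lambda_i^2$.

If $\lambda_2>0$, then $c_1>0$. Moreover $c_3>0$ implies
$$\Delta_1+\Delta_2>-(\lambda_1/\lambda_2-1)\Delta_2\ge-(\lambda_1-\lambda_2)\lambda_2 ,$$
so $c_2>0$.

Conversely, suppose that $c_1>0$ and $\lambda_2\le0$. Then $c_3>0$ gives $|\lambda_2|\Delta_1<\lambda_1\lambda_2^2$. Hence $\lambda_2\neq0$ and $c_2<-3\lambda_1|\lambda_2|+\lambda_2^2<0$. This proves (2.9).

### 2.4 The D6 anti-D6 pair

The pair is a known solution [1, 4, 11]. We need to know that it is causal whenever $\Lambda>0$ and $c_3>0$. It is enough to show this in the STU model, since any $(h,\Gamma)$ of the larger model lies in an STU truncation (appendix A).

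Choose a basis of $V=\mathbf R^2$ with $J(e_1,e_2)=1$ and $\Delta_{11}=\Delta_{22}=0$. Split $\Gamma=\Gamma_1+\Gamma_2$ by
$$X_{\Gamma_i}e_j=\delta_{ij}\,X_\Gamma e_j .$$
Each $X_{\Gamma_i}$ has a null line as its image. Therefore $\Gamma_i$ is a decomposable element of $(\mathbf 2,\mathbf 2,\mathbf 2)$: a fluxed D6 charge $p^0e^F$, or a limit of such charges. For a D4-D2-D0 charge with $p^1p^2p^3\ne0$, the two D6 charges are nonzero and opposite.

Put $\kappa=\langle\Gamma_1,\Gamma_2\rangle=\Delta_{12}$. Then $c_4=-\kappa^2$, $c_3=-4\kappa\Lambda_{12}$ and $\langle\Gamma_1,h\rangle=\Lambda_{12}$. The conditions (2.2) fix the separation to be
$$a=-\kappa/\Lambda_{12}=a_* .$$

With the two centers at this distance,
$$K\equiv G_H-G_h=\begin{pmatrix}2\Lambda_{11}/r_1&K_{12}\\ K_{12}&2\Lambda_{22}/r_2\end{pmatrix},\qquad K_{12}=\Lambda_{12}\,\frac{r_1+r_2-a}{r_1r_2}.$$
The standard two-centered one-form [1, 3] can be written, with a sign fixed by the orientation, as
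$$\vec\omega=\pm\,2\Lambda_{12}\,\frac{(\vec x-\vec x_1)\times(\vec x-\vec x_2)}{r_1r_2\,(r_1+r_2+a)} .$$
It is smooth on $U$. Heron's formula for the cross product gives
$$\det K-|\vec\omega|^2=\frac4{r_1r_2}\Big(\Lambda_{11}\Lambda_{22}-\Lambda_{12}^2\,\frac{r_1+r_2-a}{r_1+r_2+a}\Big)>0 .\tag{2.10}$$
So $K>0$, and since $G_h\ge0$,
$$\Sigma^2=\det(G_h+K)\ge\det K>|\vec\omega|^2 .$$
Thus $H$, which lies in $\mathcal C$ at large distance, lies in $\mathcal C$ everywhere. Also $g^{tt}=(|\vec\omega|^2-\Sigma^2)/\Sigma<0$, so $t$ is a time function and the pair is causal. Together with (2.9), this proves that (1.4) is sufficient.

## 3. The size of a polar state

We now take an arbitrary causal solution with polar total charge. About its asymptotics we assume only that $X_h$ is injective. This holds for $h\in\mathcal C$, and also in the five-dimensional setting of section 4.3. Note that $G_h\geq0$, since it is the limit of $G_H$ at infinity.

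### 3.1 Causality and positivity

Abbreviate $X_s=X_{\Gamma_s}$, and set
$$W_s=X_sV\subset E,\qquad \mathcal W=\bigoplus_sW_s .$$
Since $r_s^2G_H\to G_{\Gamma_s}$ at $\vec x_s$, the inner product is nonnegative on each $W_s$. As $\Delta$ is indefinite, there are at least two centers.

For $y=(y_s)\in\mathcal W$ and $y'=(X_su'_s)\in\mathcal W$, define
$$M(y,y')=\sum_s y_s\cdot X_{H^{(s)}}u'_s-\sum_{s\ne t}\frac{y_s\cdot y'_t}{r_{st}} .\tag{3.1}$$
By (2.2) and (2.4), $X_su\cdot X_{H^{(s)}}u'$ is symmetric in $u$ and $u'$. So $M$ is symmetric and does not depend on the choice of the $u'_s$.

For smooth centers in the STU model, $M$ is a version of the matrix of [13], and the idea of tying causality to its positivity comes from there. We need the implication that causality forces $M\ge0$, for arbitrary centers. We derive it by a matrix version of Jacobi's ground-state substitution.

**An integral identity.** Fix $y_s=X_su_s$. Let $f:\mathbf R^3\to V$ be smooth, compactly supported, and equal to $u_s$ near each $\vec x_s$. Put
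$$F=X_Hf,\qquad Y=\sum_s\frac{y_s}{r_s},\qquad Z=F-Y .$$
Then $Z$ is smooth on all of $\mathbf R^3$ and equals $-Y$ at large distance. Also $\sum_sy_s\cdot Z(\vec x_s)=M(y,y)$. The function $\nabla^2F=\nabla^2Z$ has compact support in $U$.

We evaluate $\mathcal I=-\int_U F\cdot\nabla^2F$ in two ways. Substituting $F=Y+Z$ gives
$$\mathcal I=4\pi M(y,y)+\int\partial_kZ\cdot\partial_kZ .\tag{3.2}$$
Substituting $F=X_Hf$, integrating by parts and using (2.4) gives
$$\mathcal I=\int\Big[G_H(\partial_kf,\partial_kf)+\langle\partial_kH,H\rangle\,J(f,\partial_kf)\Big]=\int\Big[G_H(\partial_kf,\partial_kf)+\vec\omega\cdot\vec B\Big].\tag{3.3}$$
Here $B_k=\epsilon_{klm}J(\partial_lf,\partial_mf)$ is divergence-free and has compact support in $U$.

**The integral is nonnegative.** By (2.5),
$$\Sigma\,|J(u,v)|\le G_H(u,u)^{1/2}\,G_H(v,v)^{1/2}.$$
Choosing the third axis along $\vec B$ at a given point, we obtain $G_H(\partial_kf,\partial_kf)\ge\Sigma|\vec B|$. Hence
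$$\mathcal I\ge\int\rho,\qquad\rho=\Sigma|\vec B|+\vec\omega\cdot\vec B .$$

To control $\int\rho$ we use the standard device of closing up long flow lines (cf. [15]). The flow $\varphi_\tau$ of $\vec B$ preserves volume and preserves the compact set $\operatorname{supp}\vec B$. Any two points of this set are joined by a path in $U$ along which $\int(\Sigma|d\vec x|+\omega)$ is at most a fixed constant $C$. By (2.3),
$$\int_0^{\tau_0}\rho(\varphi_\tau\vec x)\,d\tau\ge-C .$$
Integrating over $\vec x\in\operatorname{supp}\vec B$ gives $\tau_0\int\rho\ge-C\operatorname{vol}(\operatorname{supp}\vec B)$. Letting $\tau_0\to\infty$, we find $\mathcal I\ge0$.

**The choice of $f$.** Fix an orthogonal splitting $E=E_+\oplus E_-$ into positive and negative parts, with projection $\Pi$ onto $E_+$. By (3.2),
$$4\pi M(y,y)\ge-\int|\nabla\,\Pi Z|^2 .\tag{3.4}$$
The map $\Pi X_H:V\to E_+$ is invertible at every point of $U$, because $G_H>0$ and the dimensions agree.

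Start from any admissible $f_0$, with corresponding $Z_0$. Let $\chi$ be a cutoff which vanishes within $\epsilon$ of the centers and for $|\vec x|>2R$. Let it equal one at points with $|\vec x|<R$ that are farther than $2\epsilon$ from every center. Then
$$f=f_0-\chi\,(\Pi X_H)^{-1}\Pi Z_0$$
is admissible and has $\Pi Z=(1-\chi)\Pi Z_0$.

Since $Z_0$ is smooth and equals $-Y$ at large distance, the right-hand side of (3.4) is $O(\epsilon)+O(1/R)$. Therefore
$$M\ge0 .\tag{3.5}$$

### 3.2 Cutting by a random plane

Define maps $S:\mathcal W\to E$ and $\iota:V\to\mathcal W$ by
$$Sy=\sum_sy_s,\qquad \iota v=(X_sv)_s .$$
Then $S\iota=X_\Gamma$, so $\iota$ is injective. When one argument of (3.1) is $\iota v$, the distances cancel:
$$M(y,\iota v)=Sy\cdot X_hv,\qquad M(\iota u,\iota v)=\Lambda(u,v).\tag{3.6}$$
We also need the forms
$$T(y,y')=Sy\cdot Sy',\qquad g(y,y')=\sum_sy_s\cdot y'_s ,$$
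of which $g$ is nonnegative.

Give the planes $\vec n\cdot\vec x=c$ the measure $dc\,d^2n/4\pi$. The planes that meet the convex hull of the centers have measure $w$. Those that separate $\vec x_s$ from $\vec x_t$ have measure $r_{st}/2$, which is Crofton's formula. A random plane through the hull therefore divides the centers into two groups, with
$$\operatorname{Prob}(s,t\text{ are separated})=\frac{r_{st}}{\ell},\qquad \ell\equiv2w .\tag{3.7}$$

For such a division $\pi$, let $M_\pi$ be $M$ with all blocks between the two groups set to zero. Denote the average over $\pi$ by a bar. Averaging multiplies the off-diagonal block $-y_s\cdot y'_t/r_{st}$ by $1-r_{st}/\ell$. This is the same as adding $y_s\cdot y'_t/\ell$, so
$$M_\ell\equiv M+\frac T\ell=\overline{M_\pi}+\frac g\ell .\tag{3.8}$$

The identity (3.8) first allows us to strengthen (3.5) to
$$M>0 .\tag{3.9}$$
Suppose that $M(y,y)=0$, so that $y\in\ker M$. By (3.6), $Sy$ is orthogonal to $X_hV$. If $Sy$ had positive norm, then $X_hV\oplus\mathbf R\,Sy$ would be a nonnegative subspace of dimension $d+1$, which is impossible. Hence $T(y,y)\le0$.

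By (3.8), it follows that $g(y,y)=0$, and that $M_\pi(y,y)=0$ for every division of positive probability. So the part of $y$ supported on either group lies in $\ker M$. Choose a direction along which the centers have distinct heights, and subtract the parts below successive cuts. This shows that each component $y_s$ lies in $\ker M$ by itself.

By (3.1) and (3.6), $y_s$ is then orthogonal to $X_hV$ and to every $W_t$ with $t\ne s$. It is null, so it is also orthogonal to the nonnegative space $W_s$. Thus $y_s$ is a null vector orthogonal to the maximal positive subspace $X_HV$, and it vanishes. This proves (3.9).

In particular, $\Lambda>0$ by (3.6).

### 3.3 Proof of the bound

For forms $A>0$ and $B$, the number $\operatorname{tr}(A^{-1}B)$ is the trace of $B$ in an $A$-orthonormal basis. Each $M_\pi$ is positive, is block diagonal for the two groups, and has the same diagonal blocks as $M$. Therefore
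$$\operatorname{tr}(M_\pi^{-1}M)=\dim\mathcal W .$$
Write $A=\overline{M_\pi}$. The convexity of matrix inversion takes the explicit form
$$\overline{M_\pi^{-1}}-A^{-1}=\overline{(M_\pi^{-1}-A^{-1})\,M_\pi\,(M_\pi^{-1}-A^{-1})}\ \ge0 .\tag{3.10}$$
With (3.8), this gives
$$M_\ell^{-1}\le A^{-1}\le\overline{M_\pi^{-1}} .\tag{3.11}$$
Taking the trace against $M$ yields $\operatorname{tr}(M_\ell^{-1}M)\le\dim\mathcal W$, a relative of Fiedler's inequality for Hadamard products [16]. Since $T=\ell(M_\ell-M)$, we obtain
$$\operatorname{tr}(M_\ell^{-1}T)\ge0 .\tag{3.12}$$

It remains to remove the dependence on the individual centers. Put
$$h_\ell=h+\Gamma/\ell,\qquad \Lambda_\ell=\Lambda+\Delta/\ell .$$
The vector $h_\ell$ is the value of the single-centered harmonic functions at radius $\ell$. From (3.6),
$$M_\ell(y,\iota v)=Sy\cdot X_{h_\ell}v,\qquad M_\ell(\iota u,\iota v)=\Lambda_\ell(u,v),\qquad T(\iota u,\iota v)=\Delta(u,v).\tag{3.13}$$
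Thus $\Lambda_\ell>0$, and
$$G_{h_\ell}=G_h+(\Lambda+\Lambda_\ell)/\ell>0 .$$
So $X_{h_\ell}V$ is a maximal positive subspace.

Let $\mathcal K$ be the $M_\ell$-orthogonal complement of $\iota V$ in $\mathcal W$. By (3.13), $S$ maps $\mathcal K$ into the orthogonal complement of $X_{h_\ell}V$, which is negative definite. Hence $T\le0$ on $\mathcal K$. Splitting the trace (3.12) over $\iota V\oplus\mathcal K$ gives
$$\operatorname{tr}(\Lambda_\ell^{-1}\Delta)=\operatorname{tr}(M_\ell^{-1}T)-\operatorname{tr}_{\mathcal K}(M_\ell^{-1}T)\ \ge0 .\tag{3.14}$$

Now apply (2.8) with $h$ replaced by $h_\ell$. The cubic coefficient of $I_4(h_\ell+t\Gamma)$ is $c_3+4c_4/\ell$, so
$$c_3+\frac{4c_4}{\ell}\ge0 .\tag{3.15}$$
Since $c_4<0$, this says that $c_3>0$ and $2w\ge a_*$. That is part (i) of the theorem.

We also know that $\Lambda>0$, so (2.9) gives $c_1,c_2>0$. Together with section 2.4, this proves part (iii).

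### 3.4 Saturation

The pair has $2w=a_*$. Conversely, suppose that equality holds in (3.15). Both terms on the right of (3.14) must then vanish.

Since $M>0$, the vanishing of the first term forces equality throughout (3.11). Hence $g=0$. By (3.10), $M_\pi$ is also the same for all divisions of positive probability.

The vanishing of the second term gives $S\mathcal K=0$. The spaces $W_s$ therefore span exactly $X_\Gamma V$, which is nondegenerate of dimension $d$.

Each $W_s$ is nonzero and totally null. By nondegeneracy, it fails to be orthogonal to some other $W_t$. The corresponding block of $M$ is nonzero, and it is deleted with probability $r_{st}/\ell>0$. Because $M_\pi$ does not vary, it must always be deleted, so $r_{st}=2w$.

The segment from $\vec x_s$ to $\vec x_t$ then has the same mean width as the whole convex hull. Any point outside the segment would increase the width in an open set of directions, so the hull equals this segment. Every center is thus an endpoint of the hull, and there are exactly two centers.

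Finally, we identify their charges. The totally null spaces $W_1,W_2\subset X_\Gamma V$ have dimension at most $d/2$. So $\ker X_1$ and $\ker X_2$ have dimension at least $d/2$. For $v\in\ker X_2$, (2.4) gives
$$\Delta(u,v)=X_2u\cdot X_1v=\langle\Gamma_2,\Gamma_1\rangle J(u,v),$$
and the opposite sign holds on $\ker X_1$.

The two kernels are therefore the two eigenspaces of the invertible matrix $\hat\Delta$. The map $X_1$ equals $X_\Gamma$ on one of them and vanishes on the other. So the splitting is determined by $\Gamma$ up to relabeling, and it is the splitting of section 2.4. This proves part (ii).

## 4. Fuzzballs in Taub-NUT

We now apply the theorem to the charges of [1]. A common rescaling of $h$ and $\Gamma$ changes neither (1.4) nor $a_*$, so we may use the normalization of that paper.

### 4.1 Charges and vacua

The supertube with winding number $n$ and spectral flow parameter $m$ has total charge
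$$\Gamma=(0,Q_K,Q_1,Q_5,j,0,0,-Q_P),$$
$$j=(2mn+1)\frac{Q_1Q_5}{Q_n},\qquad Q_P=\mu\,\frac{Q_KQ_1Q_5}{Q_n^2},\qquad\mu=mn(mn+1)\ge0 .$$
The vacua considered in [1] are
$$h=(-b,1,1,1,b,0,0,-1),\qquad b=\frac{j}{Q_K+Q_P}.$$
For unit NUT charge, $Q_K=R_5/2$, $Q_n=nR_4/2$ and $Q_{1,5}=\tilde Q_{1,5}/2R_5$. Here $R_5$ is the Taub-NUT radius, $R_4$ is the radius of the D1-D5 circle, and $\tilde Q_{1,5}$ are the five-dimensional charges.

The polynomial (1.1) becomes
$$4(1+tQ_K)(1+tQ_1)(1+tQ_5)(1+tQ_P)-j^2Q_K^2\,t^2\Big(t+\frac2{Q_K+Q_P}\Big)^2 .\tag{4.1}$$
Let $\sigma_i$ be the elementary symmetric functions of $Q_K,Q_1,Q_5,Q_P$. Then
$$c_1=4\sigma_1,\qquad c_2=4\sigma_2-\frac{4j^2Q_K^2}{(Q_K+Q_P)^2},$$
$$c_3=4\sigma_3-\frac{4j^2Q_K^2}{Q_K+Q_P},\qquad c_4=-\Big(\frac{Q_KQ_1Q_5}{Q_n}\Big)^2 .$$
Since $\sigma_3\le(Q_K+Q_P)\sigma_2$, the conditions (1.4) reduce to $c_3>0$.

Introduce
$$R_c=\frac{\sqrt{\tilde Q_1\tilde Q_5}}{nR_4},\qquad z=\frac{R_c^2}{R_5^2},\qquad \zeta=\frac{\tilde Q_1+\tilde Q_5}{n^2R_4^2}.$$
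A causal solution with these charges, with any number of centers, exists if and only if
$$D(z)\equiv(1-\mu z)^2+\mu\zeta(1+\mu z)-z>0 .\tag{4.2}$$
Every such solution obeys
$$2w\ge a_*=\frac{R_5}2\,\frac{z(1+\mu z)}{D(z)},\tag{4.3}$$
with equality only for the spectrally flowed circular supertube.

### 4.2 Where the 4D-5D connection stops

For $m=0$, (4.3) gives $a_*=Q_KQ_1Q_5/(Q_n^2-Q_1Q_5)$, the separation found in [1, 6]. Condition (4.2) becomes
$$R_5>R_c .$$
The length $R_c$ is the radius of the circular profile in flat space. Along this family of vacua, no causal multicentered solution with the supertube's charges remains once the Taub-NUT radius has shrunk to that size.

As a check, replace the supertube by a small black ring with the same conserved charges and a different dipole charge $Q'$. The centers are
$$(-Q',Q_K,0,0,0,0,0,0)\quad\text{and}\quad(Q',0,Q_1,Q_5,j,0,0,0),$$
at distance $Q_Kj/(Q'-j)$. Nonnegativity of $G_{\Gamma_2}$ requires $Q'\le Q_1Q_5/j=Q_n$. The distance is thus at least $a_*$, with equality at $Q'=Q_n$.

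For $\mu>0$, the function $D$ is a quadratic that is positive at small and at large $z$. There is a forbidden interval of radii precisely when
$$\mu\big(1+\sqrt{1+\mu\zeta}\,\big)^2\le4\mu+1 .$$
For $m>0$ and $\zeta\to0$, this interval is $mn\,R_c\le R_5\le(mn+1)R_c$.

We can also compare with the flow tree of [1]. That tree was computed for $\Gamma=(0,p^A,0,q_0)$ with $q_0=p^1p^2p^3/4n^2$, along the line $z^A=i\lambda p^A$ in moduli space. On this line, $c_3$ is a positive multiple of $\lambda^2-3/4n^2$. So the split point found there is also the point beyond which no other causal solution exists.

### 4.3 Over-rotation in five dimensions

Asymptotically flat five-dimensional STU solutions on a Gibbons-Hawking base have $h^0=h^A=0$, $h_A=-1$ and $p^0=1$ in suitable units. A shift of the $B$-field sets $p^A=0$, and $\langle h,\Gamma\rangle=0$ then gives $h_0=0$. Write $q_A=-\mathcal Q_A$ and $q_0=2\mathcal J$. Then
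$$I_4(h+t\Gamma)=4t\prod_A(1+t\mathcal Q_A)-4\mathcal J^2t^4 .$$
A charge is polar exactly when it exceeds the BMPV bound $\mathcal J^2\le\mathcal Q_1\mathcal Q_2\mathcal Q_3$ [17].

By (2.6), $X_h$ is injective and $\Lambda=\operatorname{diag}(1,\mathcal Q_2+\mathcal Q_3)$. Also $H^2H^3-H^0H_1$ and its cyclic images behave as $1/r$ at large distance. Sections 2.4 and 3 therefore apply, with the existence criterion in the form $\Lambda>0$, $c_3>0$.

A causal over-rotating solution exists if and only if
$$\mathcal Q_2+\mathcal Q_3>0,\qquad \mathcal Q_1\mathcal Q_2+\mathcal Q_2\mathcal Q_3+\mathcal Q_3\mathcal Q_1>0 .$$
Every such solution, whether made of bubbles, supertubes, rings or black holes, obeys
$$2w\ \ge\ \frac{4\,(\mathcal J^2-\mathcal Q_1\mathcal Q_2\mathcal Q_3)}{\mathcal Q_1\mathcal Q_2+\mathcal Q_2\mathcal Q_3+\mathcal Q_3\mathcal Q_1},\tag{4.4}$$
with equality only for the pair.

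## 5. Discussion

The D6 anti-D6 configurations of [1] have an extremal characterization. Among causal solutions with the same charge, the pair is the unique one of least mean width, and it exists wherever any of the others does.

The theorem concerns classical two-derivative supergravity, with distances measured in the flat base. It does not cover supertube profiles that break the Taub-NUT isometry, since these are not of the form (2.1).

We have also treated the charges as real. The bound (1.3) and the necessity of (1.4) hold in particular for quantized constituents. The pair itself need not be integral, however, since integrality requires $-I_4(\Gamma)$ to be a perfect square. For the charges of [1] the pair is integral, so sections 4.1 and 4.2 remain sharp after charge quantization.

One may ask whether $2w$ can be replaced by the diameter $L$ of the set of centers. Since $w\le L$, we always have $L\ge a_*/2$. For collinear centers $2w=L$, so $L\ge a_*$. This covers the axially symmetric constituents proposed in [1].

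The bound $L\ge a_*$ also holds for any three centers, because section 3.3 works for any random partition obeying (3.7). If $r_{12}=L$, isolate center 1 with probability $1-r_{23}/L$, isolate center 2 with probability $1-r_{13}/L$, and otherwise separate all three. This realizes (3.7) with $\ell=L$. We do not know whether $L\ge a_*$ holds in general.

## Appendix A. The model with 15 vector multiplets

We use the following known facts about the quaternionic magic model [18–20].

- It is a consistent truncation of $N=8$ supergravity, with scalar manifold $SO^*(12)/U(6)$ and multicentered solutions (2.1).
- Its charges form the real chiral spinor $\mathbf{32}$. Up to scale, the symplectic product is the only invariant bilinear form on this space.
- The cone $\mathcal C$ consists of the vectors $H=2\operatorname{Im}(\bar C\,\Omega)$, where $C\neq0$ and $\Omega$ is the normalized period vector. It is a single orbit of $\mathbf R_+\times Spin^*(12)$, and $\Sigma=|C|^2$ on it.

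Under $C\to e^{i\theta}C$, the normalization of $\Omega$ gives
$$|\langle H,\partial_\theta H\rangle|=2\Sigma .\tag{A.1}$$

Realize the spinors on the exterior algebra $\mathcal F=\bigwedge\mathbf C^6$, with fermionic oscillators $a_i,a_i^\dagger$ and the usual Hermitian product $(\,,)$. Define an indefinite Hermitian form by summing over degrees,
$$[\psi,\psi']=\sum_p(-1)^{\lfloor p/2\rfloor}(\psi_p,\psi'_p).$$
Commutators of oscillators span $\mathfrak{so}(12,\mathbf C)$. The elements that are anti-Hermitian for $[\,,]$ are spanned by $\mathfrak u(6)$ and the operators $b_{ij}a_i^\dagger a_j^\dagger+\text{h.c.}$ They form $\mathfrak{so}^*(12)$.

The charges are a real form of $\mathcal F_{\rm even}$. On them, $\operatorname{Re}[\,,]$ is an invariant symmetric form, so it vanishes. Likewise, $\langle H,H'\rangle=\nu\operatorname{Im}[H,H']$ for some real $\nu\ne0$.

At the point of moduli space fixed by $U(6)$, the vectors in $\mathcal C$ are positive multiples of $e^{i\theta}+e^{-i\theta}\mathrm{vol}$, where $\mathrm{vol}$ is a unit six-form. Put $h_*=1+\mathrm{vol}$. Then (A.1) gives $\Sigma(h_*)=|\nu|$.

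Take $V=\mathbf C^6\oplus\mathbf C^6$ as a real vector space, and $E=\mathcal F_{\rm odd}$ with inner product $\operatorname{Re}[\,,]$. The positive part of $E$ consists of the forms of degree one and five. It has real dimension $24=\dim V$. For $u=(\alpha,\gamma)\in V$, define
$$X_Hu=c(u)H,\qquad c(u)=\alpha_ia_i^\dagger+\gamma_ia_i,\qquad \tilde c(u)=\bar\alpha_ia_i-\bar\gamma_ia_i^\dagger .$$
The signs in $[\,,]$ and the anticommutation relations give
$$[c(u)H,c(u')H']=[H,\tilde c(u)c(u')H'],$$
$$\{\tilde c(u),c(u')\}=\eta(u,u')\equiv\bar\alpha\cdot\alpha'-\bar\gamma\cdot\gamma' .$$

The operator $\tilde c(u)c(u')-\tilde c(u')c(u)$ is anti-Hermitian on $\mathcal F_{\rm even}$. It therefore equals $i\operatorname{Im}\eta(u,u')+\xi$, with $\xi\in\mathfrak{so}^*(12)$. Since $\xi H'$ is again a real charge, $\operatorname{Re}[H,\xi H']=0$. Hence
$$X_Hu\cdot X_{H'}u'-X_Hu'\cdot X_{H'}u=-\operatorname{Im}\eta(u,u')\operatorname{Im}[H,H'] .$$
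This is (2.4), with $J=-\operatorname{Im}\eta/\nu$.

At $h_*$ we have $G_{h_*}(u,u)=|\alpha|^2+|\gamma|^2$, so
$$(J^{-1}G_{h_*})^2=-\nu^2=-I_4(h_*).$$
Covariance and homogeneity extend (2.5) to all of $\mathcal C$. The identity in (2.5) is polynomial in $H$, so it then holds for every $H$.

Finally, given $h\in\mathcal C$ and $\Gamma$, use duality and a rescaling to set $h=h_*$. The stabilizer $SU(6)$ of $h_*$ brings the two-form component of $\Gamma$ to the normal form [21]
$$\sum_{A=1}^3Z_A\,e_{2A-1}\wedge e_{2A},\qquad Z_A\in\mathbf C .$$
Reality fixes the four-form component. Both $h$ and $\Gamma$ are then invariant under $SU(2)^3\subset SU(6)$, and the singlet sector of this subgroup is an STU model. This is the reduction used in section 2.4.
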